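\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[Leray's problem for the steady MHD equations]{Leray's problem and the inviscid limit for steady electrically conducting fluids in distorted channels at arbitrary Reynolds numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords}: Leray's problem; steady incompressible magnetohydrodynamics; Poiseuille flow; high Reynolds number limit.}
\thanks{{\it AMS Subject Classification}: 76W05, 35Q35, 76D03}

\begin{abstract}
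We study the steady viscous incompressible magnetohydrodynamics (MHD) equations in a plane channel, or an axisymmetric pipe, which is straight outside a bounded set and has no-slip, perfectly conducting walls. Leray's problem asks for a solution with prescribed flux which tends to the Poiseuille flows in the outlets. We solve it whenever the Reynolds, magnetic Reynolds and Hartmann numbers satisfy $\mathrm{Re}+\mathrm{Rm}\le\mathrm{Ha}/30$. This condition does not depend on the shape of the domain, and it allows arbitrarily large Reynolds numbers. In the plane, every solution whose Dirichlet integral has subcubic growth converges exponentially in the outlets. If the outlets have equal widths, all these solutions obey an $H^1$ bound independent of the viscosity and the resistivity, and for small Alfv\'en number we determine their inviscid limit.
\end{abstract}

\maketitle

\section{Introduction}

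The steady motion of a viscous, incompressible, electrically conducting fluid in a domain $\Omega$ is governed by the MHD equations
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&u\cdot\nabla u-b\cdot\nabla b+\nabla P=\nu\Delta u,\\
&u\cdot\nabla b-b\cdot\nabla u=\kappa\Delta b,\\
&\dv u=\dv b=0.
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity, $b$ is the magnetic field, $P$ is the total pressure, and $\nu,\kappa>0$ are the viscosity and the resistivity.

Except in Theorem \ref{thm3} and its proof, $\Omega\subset\mathbb R^2$ is a \emph{distorted channel}. This means that $\Omega$ is simply connected, is bounded by two disjoint smooth curves $\Gamma^\pm$, and is the disjoint union of a bounded junction $J$ and two outlets
\[
\Omega_1=\{x<0,\ |y|<d_1\},\qquad \Omega_2=\{x>0,\ |y|<d_2\}.
\]
Each outlet is described in its own positively oriented Cartesian coordinates, and its side $y=\pm d_i$ lies on $\Gamma^\pm$. We let $\Omega(t)$ be the union of $J$ and the parts $|x|<t$ of the outlets, and put $W_t=\Omega(t+1)\setminus\Omega(t)$.

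For the Navier--Stokes equations, Leray asked whether for every flux there is a steady flow in such a domain which becomes a Poiseuille flow far away in each outlet. The answer is known only at small Reynolds numbers. The obstruction is that the energy which a disturbance draws from the shear is controlled by viscosity alone. Our aim is to show that a magnetic field directed along the channel removes this obstruction at all Reynolds numbers.

\subsection{Boundary conditions}

(I) The walls are at rest and perfectly conducting:
\begin{equation}\label{bc}
u=0,\qquad b\cdot n=0,\qquad \curl b=0\qquad\text{on }\partial\Omega.
\end{equation}

(II) The fluxes through a cross section $\Sigma$, oriented from $\Omega_1$ to $\Omega_2$, are prescribed:
\begin{equation}\label{flux}
\int_\Sigma u\cdot n=Q,\qquad \int_\Sigma b\cdot n=B\neq0.
\end{equation}

(III) In $\Omega_i$ the solution should approach the exact solution
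\begin{equation}\label{pois}
u_i^P=\Big(\frac{3Q}{4d_i}\Big(1-\frac{y^2}{d_i^2}\Big),0\Big),\qquad b_i^P=\Big(\frac{B}{2d_i},0\Big).
\end{equation}

The dimensionless parameters are $\mathrm{Re}=|Q|/\nu$, $\mathrm{Rm}=|Q|/\kappa$, $\mathrm{Ha}=|B|/\sqrt{\nu\kappa}$, and the Alfv\'en number $m=3Q/(2B)$ on the centre line of the outlets.

\subsection{Main results and comments}

We assume that
\begin{equation}\label{cond}
\mathrm{Re}+\mathrm{Rm}\le\frac{\mathrm{Ha}}{30},\qquad\text{that is,}\qquad 30(\nu+\kappa)|Q|\le\sqrt{\nu\kappa}\,|B|.
\end{equation}

\begin{theorem}\label{thm1}
Let $\Omega$ be any distorted channel, and let \eqref{cond} hold. Then \eqref{mhd}--\eqref{flux} has a solution, smooth in $\overline\Omega$, such that
\begin{equation}\label{growth}
\int_{\Omega(t)}\big(|\nabla u|^2+|\nabla b|^2\big)=o(t^3)\qquad\text{as }t\to\infty .
\end{equation}
Moreover, for every smooth solution satisfying \eqref{growth} there are $C,\alpha>0$ such that
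\begin{equation}\label{decay}
|u-u_i^P|+|b-b_i^P|\le Ce^{-\alpha|x|}\qquad\text{in }\Omega_i,\quad i=1,2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If $\Omega$ is a straight channel and \eqref{cond} holds, then \eqref{pois} is the only smooth solution of \eqref{mhd}--\eqref{flux} satisfying \eqref{growth}.
\end{corollary}

To describe the high Reynolds number limit, write $\rot f=(\partial_yf,-\partial_xf)$. Fix a smooth function $\psi_0$ on $\overline\Omega$ with $|\psi_0|\le1$, $\psi_0=\pm1$ on $\Gamma^\pm$, and $\psi_0=y/d_i$ in $\Omega_i$. The fields $b_0=\frac B2\rot\psi_0$ and $u_0=m(1-\psi_0^2)b_0$ coincide with \eqref{pois} in the outlets. Put
\[
\Lambda(s)=\int_0^s\sqrt{1-m^2(1-\tau^2)^2}\,d\tau,\qquad |s|\le1.
\]

\begin{theorem}\label{thm2}
Suppose that $d_1=d_2=d$.

{\rm(i)} Under \eqref{cond}, every smooth solution of \eqref{mhd}--\eqref{flux} with \eqref{growth} satisfies
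\begin{equation}\label{unif}
\|u-u_0\|_{H^1(\Omega)}+\|b-b_0\|_{H^1(\Omega)}\le C|B|,
\end{equation}
where $C$ depends only on $\Omega$ and $\psi_0$.

{\rm(ii)} There is $m_0=m_0(\Omega)>0$ such that the following holds for $|m|\le m_0$. The problem
\begin{equation}\label{GS}
\Delta\big(\Lambda(\psi_e)\big)=d^{-2}\Lambda''(\psi_e)\ \text{ in }\Omega,\qquad |\psi_e|\le1,\qquad \psi_e-\psi_0\in H^2\cap H^1_0(\Omega)
\end{equation}
has exactly one solution. The fields
\[
b_e=\tfrac B2\rot\psi_e,\qquad u_e=m(1-\psi_e^2)\,b_e
\]
solve \eqref{mhd} with $\nu=\kappa=0$, and $\inf_\Omega|b_e|>0$. Fix $Q,B$, let $\nu_n,\kappa_n\to0$ subject to \eqref{cond}, and let $(u_n,b_n)$ be any corresponding solutions as in {\rm(i)}. Then $(u_n-u_e,b_n-b_e)\to0$ weakly in $H^1(\Omega)$, and strongly in $L^p(\Omega(t))$ for all $p,t<\infty$.
\end{theorem}

The existence result also holds in pipes. By an \emph{axisymmetric distorted pipe} we mean a smooth domain of revolution $\Omega\subset\mathbb R^3$ which contains the $z$-axis and has connected boundary, such that $J=\Omega\cap\{|z|\le1\}$ is bounded and the rest of $\Omega$ consists of $\Omega_1=\{z<-1,\ r<d_1\}$ and $\Omega_2=\{z>1,\ r<d_2\}$. The last condition in \eqref{bc} then reads $\curl b\times n=0$.

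\begin{theorem}\label{thm3}
Let $\Omega$ be any axisymmetric distorted pipe, and let \eqref{cond} hold. Then \eqref{mhd}--\eqref{flux} has a smooth axisymmetric solution such that, for some $C,\alpha>0$,
\[
\Big|u-\frac{2Q}{\pi d_i^2}\Big(1-\frac{r^2}{d_i^2}\Big)e_z\Big|+\Big|b-\frac{B}{\pi d_i^2}e_z\Big|\le Ce^{-\alpha|z|}\qquad\text{in }\Omega_i,\quad i=1,2.
\]
\end{theorem}

\begin{remark}
Condition \eqref{cond} is unchanged when $\nu$ and $\kappa$ are multiplied by a common factor. For $\nu=\kappa$ it says $|Q|\le|B|/60$, however small $\nu$ is. The flux is thus arbitrary, provided that the field is proportionally strong. The number $30$ is not optimal. We obtain nothing for weak fields, and in particular nothing for the Navier--Stokes equations. Uniqueness in a distorted channel is not claimed.
\end{remark}

\begin{remark}
The distortion in Theorem \ref{thm2} need not be small: bends, constrictions and cavities are allowed. The limit velocity $u_e$ vanishes on the walls, and \eqref{unif} shows that no boundary layer or shear layer of order one forms in any of the solutions.
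\end{remark}

We now recall some earlier work. Amick \cite{Am1,Am2} solved Leray's problem for the Navier--Stokes equations with small flux. Ladyzhenskaya and Solonnikov \cite{LS} constructed, for every flux, solutions whose Dirichlet integral grows at most linearly, but their convergence to Poiseuille flow again requires small flux; see \cite{Ga}. For large flux, local uniqueness and structural stability are known in a straight pipe \cite{WX} and in a straight channel \cite{GGKRS}. The latter paper records the problem in a distorted channel as open. For MHD, the damping of small disturbances of Poiseuille flow by a parallel field was studied already by Stuart \cite{St}. We know of no previous solution of Leray's problem for \eqref{mhd} at large Reynolds numbers.

The steady inviscid limit with no-slip walls has been justified for the Navier--Stokes equations in \cite{GN,GM,GI}, among other works. For MHD, Ding, Lin and Xie \cite{DLX} treated a short moving plate with a weak tangential field. Liu, Yang and Zhang \cite{LYZ} treated forced periodic shear flows with a dominant field, and Gao, Lin and Zhao \cite{GLZ} treated nearly rigid rotations in a disk. These works construct solutions close to a given approximate solution. Theorem \ref{thm2} concerns a regime without a strong layer, but it applies to all solutions, in infinite channels of arbitrary shape.

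The relation of our proof to these works can be summarized in four points.

(a) The starting point is an idea of \cite{DLX}. There the steady induction equation is integrated once, which gives an algebraic relation between the normal components of $u$ and $b$. One field is eliminated, and the positivity found in \cite{GN} survives when the ratio of the fields is small. The magnetic stream function $\psi$ serves to cancel the dangerous convection terms, as in \cite{LXY}. We use the same integrated equation, with the roles of $u$ and $b$ exchanged and without linearizing. Our unknown is
\[
w=u-m(1-\psi^2)\,b,
\]
where $\psi$ is the normalized stream function of the \emph{unknown} field $b$.

(b) When the momentum equation is tested with $w$, both the inertial force and the Lorentz force turn into terms proportional to $\kappa$. The multiplier is the one suggested by the energy--Casimir method of ideal MHD \cite{HMRW}. The resulting expression contains terms which are cubic in the unknowns. The maximum principle for $\psi$ reduces them to quadratic size, with an absolute constant. This gives a positivity estimate for solutions of any size.

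(c) The positivity estimate yields an a priori bound, and also a growth inequality of the type introduced in \cite{LS}. Existence and decay follow.

(d) To identify the inviscid limit, we carry information from the outlets along the field lines of the viscous solutions, none of which is closed. This is a version of the Bernoulli law for $H^1$ ideal flows; compare \cite{KPR}. The substitution $\Lambda(\psi)$ in \eqref{GS} is classical for field-aligned equilibria; see for example \cite{TT}.

In Section \ref{sec2} we reformulate the problem and solve it in truncated channels. Section \ref{sec3} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. Two lemmas are proved in Appendices \ref{appA} and \ref{appB}, and the pipe is treated in Appendix \ref{appC}. Throughout, $\|\cdot\|$ is the $L^2$ norm on the domain under consideration.

\section{Construction of approximate solutions}\label{sec2}

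We may multiply $u,b,\nu,\kappa$ by a common positive number, and replace $b$ by $-b$. So we assume that $B=2$. Then $Q=4m/3$, and \eqref{cond} becomes
\begin{equation}\label{cond2}
20(\nu+\kappa)|m|\le\sqrt{\nu\kappa};\qquad\text{in particular }|m|\le\tfrac1{40}.
\end{equation}

\subsection{Stream functions and the new unknown}

Write $u=\rot\phi$ and $b=\rot\psi$, with $\phi=\pm2m/3$ and $\psi=\pm1$ on $\Gamma^\pm$. Let $\omega=-\Delta\phi$ and $j=-\Delta\psi$ be the vorticity and the current. The induction equation says that $\kappa j+u\cdot\nabla\psi$ is constant, and the constant is zero by \eqref{bc}. Hence
\begin{equation}\label{ohm}
\kappa j=-u\cdot\nabla\psi=b\cdot\nabla\phi .
\end{equation}
Define
\[
G(s)=m\Big(s-\frac{s^3}3\Big),\qquad \chi=\phi-G(\psi),\qquad \xi=\psi-\psi_0,
\]
and put
\[
w=\rot\chi=u-G'(\psi)b,\qquad \sigma=-\Delta\chi .
\]
From now on $G'$ stands for $G'(\psi)=m(1-\psi^2)$. Since $G(\pm1)=\pm2m/3$ and $G'(\pm1)=0$, we have $\chi=\partial_n\chi=\xi=0$ on $\partial\Omega$. Also
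\begin{equation}\label{om}
\omega=\sigma+G'j+2m\psi|b|^2 .
\end{equation}
The Poiseuille flows correspond to $\chi=\xi=0$.

For $T\ge2$, choose a smooth simply connected domain $\Omega^T$ with $\Omega(T)\subset\Omega^T\subset\Omega(T+1)$, whose intersection with each outlet is convex. For $D=\Omega$ or $D=\Omega^T$ we consider the following problem for $\chi,\xi\in H^2_{loc}(\overline D)$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&b\cdot\nabla\chi=\kappa j,\\
&\int_D\big[-\nu\omega\Delta\zeta+(jb-\omega u)\cdot\nabla\zeta\big]=0,\\
&\chi=\partial_n\chi=\xi=0\quad\text{on }\partial D .
\end{aligned}
\right.
\end{equation}
The second line is required for all $\zeta\in H^2_0(D)$ with bounded support. Here $\psi=\psi_0+\xi$ and $\phi=G(\psi)+\chi$, and the other quantities are defined from these as above.

The first line of \eqref{sys} is \eqref{ohm}, and the second is the weak form of the momentum equation. Thus, for $D=\Omega$, \eqref{sys} is equivalent to \eqref{mhd}--\eqref{flux}. The pressure is recovered by de Rham's theorem, and the condition $j=0$ on $\partial\Omega$ follows from \eqref{ohm}. Solutions are smooth up to the boundary by the usual bootstrap for the Stokes and Laplace operators \cite{Ga,GT}.

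\subsection{Positivity estimate}

Fix a smooth function $\varrho$ on $\overline\Omega$ which equals $d_i^{-2}$ in $\Omega_i$. If $d_1=d_2$ we take $\varrho$ constant, and in a straight channel we also take $\psi_0=y/d_1$. Put
\[
\omega_0=2m\varrho\psi_0,\qquad \tilde\omega=\omega-\omega_0,\qquad K(s)=2msG'(s).
\]
Both $\Delta\omega_0$ and $\nabla\varrho$ vanish in the outlets. For any pair $(\chi,\xi)$ define
\begin{align*}
\cQ&=\nu\tilde\omega\sigma+\kappa j^2-\kappa G'j\,(\omega-2m\varrho\psi),\\
V&=jb-\omega u+\varrho K(\psi)b,\\
S&=\int_J\chi\,\big(\nu\Delta\omega_0-K(\psi)\,b\cdot\nabla\varrho\big).
\end{align*}
Introduce the remainders
\[
R_2=|b|^2-\varrho,\qquad R_1=\psi R_2+\varrho\xi=\psi|b|^2-\varrho\psi_0 .
\]
By \eqref{om} we have $\tilde\omega=\sigma+G'j+2mR_1$, and
\begin{align}
\cQ&=\nu\sigma^2+(\nu-\kappa)G'\sigma j+\kappa(1-G'^2)j^2+2m\nu R_1\sigma-2m\kappa\psi G'R_2\,j,\label{Q}\\
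V&=jb-\omega w-G'(\tilde\omega-2m\varrho\xi)\,b.\label{V}
\end{align}

\begin{lemma}\label{identity}
Let $(\chi,\xi)$ solve \eqref{sys}. Let $\eta$ be smooth on $\overline D$, with bounded support, and equal to a constant $\eta_J$ on $J$. Then
\begin{equation}\label{id}
\int_D\eta\cQ=\eta_JS+\int_D\big[\nu\tilde\omega\,(2\nabla\eta\cdot\nabla\chi+\chi\Delta\eta)-\chi V\cdot\nabla\eta\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ohm} and $u\cdot\nabla\phi=0$,
\[
b\cdot\nabla\chi=\kappa j,\qquad u\cdot\nabla\chi=-G'u\cdot\nabla\psi=\kappa G'j .
\]
Therefore the choice $\zeta=\eta\chi$ in \eqref{sys} gives
\[
-\nu\int\omega\Delta(\eta\chi)+\kappa\int\eta\,(j^2-G'\omega j)+\int\chi\,(jb-\omega u)\cdot\nabla\eta=0 .
\]
Since $\eta\chi\in H^2_0(D)$, the first term equals
\[
-\nu\int\eta\chi\Delta\omega_0+\nu\int\eta\tilde\omega\sigma-\nu\int\tilde\omega\,(2\nabla\eta\cdot\nabla\chi+\chi\Delta\eta).
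\]
In the second term write $G'\omega=G'(\omega-2m\varrho\psi)+\varrho K(\psi)$. As $K(\psi)b$ is divergence free,
\[
-\kappa\int\eta\varrho K(\psi)j=-\int\eta\varrho K(\psi)\,b\cdot\nabla\chi=\int\chi K(\psi)\,b\cdot\nabla(\eta\varrho).
\]
Collecting the terms, we obtain \eqref{id}.
\end{proof}

The next lemma is a functional inequality: the pair $(\chi,\xi)$ need not solve any equation.

\begin{lemma}[Positivity estimate]\label{pos}
Assume \eqref{cond2}, and let $D=\Omega$ or $D=\Omega^T$. Let $\chi\in H^2_0(D)$ and $\xi\in H^2\cap H^1_0(D)$ have bounded support, and suppose that $|\psi_0+\xi|\le1$. Then
\begin{gather}
\|\chi\|_{H^2}\le C_0\|\sigma\|,\qquad \|\xi\|_{H^2}\le C_0\|j\|+C_1,\label{ell}\\
\int_D\cQ-S\ge\frac14\big(\nu\|\sigma\|^2+\kappa\|j\|^2\big)-A.\label{coer}
\end{gather}
The constants $C_0,C_1$ depend only on $\Omega,\psi_0,\varrho$, and $A$ depends only on these and on $\nu,\kappa$. If $d_1=d_2$, one can take $A=C_0m^2(\nu+\kappa)$. If $\Omega$ is straight, one can take $A=C_1=0$.
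\end{lemma}

The proof is given in Appendix \ref{appA}.

\subsection{Solutions in truncated channels}

\begin{proposition}\label{trunc}
Assume \eqref{cond2}. For each $T\ge2$, problem \eqref{sys} has a solution in $\Omega^T$ with $|\psi|\le1$, and $\|\chi\|_{H^2}+\|\xi\|_{H^2}$ is bounded independently of $T$.
\end{proposition}

\begin{proof}
Let $D=\Omega^T$ and $\chi\in H^2_0(D)$. The first equation of \eqref{sys} is the linear problem
\[
\kappa\Delta\psi=w\cdot\nabla\psi\ \text{ in }D,\qquad \psi=\psi_0\ \text{ on }\partial D .
\]
Here $w\in L^4$ is divergence free, so the weak maximum principle holds. By the Fredholm alternative there is a unique solution $\psi[\chi]\in W^{2,4}(D)$. It satisfies $|\psi|\le1$ and depends continuously on $w\in L^4$.

With $\psi=\psi[\chi]$, the second equation of \eqref{sys} takes the form
\[
\nu\int\Delta\chi\,\Delta\zeta=\langle N_m(\chi),\zeta\rangle:=\int\Big[\nu\big(G'j+2m\psi|b|^2\big)\Delta\zeta-(jb-\omega u)\cdot\nabla\zeta\Big].
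\]
Suppose that $\chi_n\rightharpoonup\chi$ in $H^2_0$ and $m_n\to m$. Then $w_n\to w$ in every $L^p$ with $p<\infty$, $\psi_n\to\psi$ in $W^{2,4}$, and $\omega_nu_n\rightharpoonup\omega u$ in $L^{3/2}$. Since $\zeta\mapsto\nabla\zeta$ is compact from $H^2_0$ to $L^3$, the map $(m,\chi)\mapsto N_m(\chi)\in H^{-2}$ is continuous and compact.

We compute the Leray--Schauder degree by two homotopies. First replace $m$ by $\lambda m$, $0\le\lambda\le1$, which preserves \eqref{cond2}. For any solution, Lemma \ref{identity} with $\eta=1$ gives $\int\cQ=S$. By Lemma \ref{pos},
\[
\nu\|\sigma\|^2+\kappa\|j\|^2\le4A,
\]
so $(\chi,\xi)$ is bounded in $H^2$ uniformly in $\lambda$ and $T$.

Next take $m=0$, so that $u=w$, and replace $N_0$ by $\mu N_0$, $0\le\mu\le1$. For any solution,
\[
\nu\|\Delta\chi\|^2=\mu\langle N_0(\chi),\chi\rangle=-\mu\kappa\|j\|^2,
\]
and so $\chi=0$. Hence the degree on a large ball of $H^2_0(D)$ equals one, and a solution exists.
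\end{proof}

\section{Convergence estimates: proof of the main theorems}\label{sec3}

\subsection{Estimates at infinity}

\begin{proposition}\label{inf}
Assume \eqref{cond2}, and let $(u,b)$ be a smooth solution in $\Omega$ satisfying \eqref{growth}. Then $|\psi|\le1$, the functions $\chi,\xi$ belong to $H^2(\Omega)$ and satisfy \eqref{ell}, and
\begin{equation}\label{apriori}
\nu\|\sigma\|^2+\kappa\|j\|^2\le4A .
\end{equation}
Moreover, $\|\chi\|_{H^2(W_t)}+\|\xi\|_{H^2(W_t)}$ decays exponentially as $t\to\infty$.
\end{proposition}

\begin{proof}
In this proof $t\ge1$ is an integer, and the constants may depend on $\nu$ and $\kappa$. Let $\eta_t$ be equal to $1$ in $\Omega(t)$, to $0$ outside $\Omega(t+1)$, and to a fixed cut-off function of $|x|-t$ in $W_t$, with $0\le\eta_t\le1$.

\textbf{Step 1: The maximum principle.} The function $h=(\psi-1)_+$ vanishes on $\partial\Omega$. Testing $\kappa\Delta\psi=u\cdot\nabla\psi$ with $\eta_th$, we get
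\[
\kappa\int\eta_t|\nabla h|^2=\frac12\int_{W_t}h^2\,(\kappa\Delta\eta_t+u\cdot\nabla\eta_t).
\]
Put $Y(t)=\int_{\Omega(t)}|\nabla h|^2$ and $a_t=\|\nabla u\|_{L^2(W_t)}$. The Poincar\'e and Sobolev inequalities in $W_t$ give
\[
Y(t)\le C(1+a_t)\big(Y(t+1)-Y(t)\big).
\]
By \eqref{growth}, $\sum_{t=n}^{2n-1}(1+a_t)=o(n^2)$. The Cauchy--Schwarz inequality then shows that $\sum_{t=n}^{2n-1}(1+a_t)^{-1}\to\infty$. Hence $Y(2n)\ge16Y(n)$ for all large $n$.

On the other hand, $\xi$ vanishes on both walls, so $\|\xi\|_{H^2(W_t)}\le C\|\nabla^2\xi\|_{L^2(W_t)}$. With \eqref{growth} this gives $Y(n)=O(n^3)$. Therefore $Y\equiv0$, and $\psi\le1$. In the same way $\psi\ge-1$.

\textbf{Step 2: The global bound.} Put
\[
E(t)=\int_{\Omega(t)}\big(|\nabla^2\chi|^2+|\nabla^2\xi|^2\big),\qquad e_t^2=E(t+1)-E(t).
\]
We use the Gagliardo--Nirenberg inequality
\[
\|\nabla f\|_{L^4(W_t)}^2\le C\|f\|_{L^\infty(W_t)}\|f\|_{H^2(W_t)} .
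\]
Since $\psi$ is bounded, it shows first that $E(t)=o(t^3)$. Together with the Poincar\'e and Sobolev inequalities and \eqref{V}, it also gives
\begin{equation}\label{window}
\begin{gathered}
\|(\chi,\xi)\|_{H^2(W_t)}+\|(R_1,R_2,\tilde\omega)\|_{L^2(W_t)}\le Ce_t,\\
\|\cQ\|_{L^1(W_t)}\le Ce_t^2,\qquad \|V\|_{L^{3/2}(W_t)}\le C(e_t+e_t^2).
\end{gathered}
\end{equation}
Only the boundary conditions and the bound $|\psi|\le1$ are used in \eqref{window}.

We mark with a hat the quantities attached to the pair $(\eta_t\chi,\eta_t\xi)$. This pair satisfies the hypotheses of Lemma \ref{pos}, because $\psi_0+\eta_t\xi$ is a convex combination of $\psi_0$ and $\psi$. We have $\hat S=S$, $\hat\cQ=\cQ$ in $\Omega(t)$, $\hat\cQ=0$ outside $\Omega(t+1)$, and $\|\hat\cQ\|_{L^1(W_t)}\le Ce_t^2$. So Lemmas \ref{identity} and \ref{pos} yield
\begin{equation}\label{SV}
\frac14\big(\nu\|\hat\sigma\|^2+\kappa\|\hat\jmath\|^2\big)\le A+C(e_t^2+e_t^3).
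\end{equation}
By \eqref{ell}, it follows that $E(t)\le C(1+e_t^2+e_t^3)$.

Suppose that $E$ is unbounded. Then $e_t^2\ge cE(t)^{2/3}$ for large $t$, and so $E(t+1)^{1/3}\ge E(t)^{1/3}+c'$ with $c'>0$. This contradicts $E(t)=o(t^3)$. Thus $E$ is bounded and $e_t\to0$. Letting $t\to\infty$ in \eqref{SV}, and in \eqref{ell} for the truncated pair, we obtain \eqref{apriori} and \eqref{ell}.

\textbf{Step 3: Exponential decay.} Let $t'>t$, and take $\eta=\eta_{t'}-\eta_t$ in $\Omega_i$ and $\eta=0$ elsewhere. Regard $(\eta\chi,\eta\xi)$ as a pair in the straight channel $\mathbb R\times(-d_i,d_i)$, for which Lemma \ref{pos} holds with $S=A=C_1=0$. Argue as in Step 2, use that $e_t$ is bounded, and add the results for $i=1,2$. This gives
\[
E(t')-E(t+1)\le C(e_t^2+e_{t'}^2).
\]
Let $t'\to\infty$. The tail $Z(t)=E(\infty)-E(t)$ then satisfies $Z(t+1)\le C\big(Z(t)-Z(t+1)\big)$. Hence it decays geometrically.
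\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
Let $T\to\infty$ in Proposition \ref{trunc}. A subsequence of the solutions converges weakly in $H^2(\Omega(t))$ and strongly in $W^{1,p}(\Omega(t))$, for all $p,t<\infty$. The limit belongs to $H^2(\Omega)$, satisfies $|\psi|\le1$, and solves \eqref{sys} in $\Omega$. It therefore gives a smooth solution of \eqref{mhd}--\eqref{flux} whose Dirichlet integral over $\Omega(t)$ is $O(t)$.

Now consider any smooth solution with \eqref{growth}. By Proposition \ref{inf}, the $H^1(W_t)$ norms of $u-u_0$ and $b-b_0$ decay exponentially. By local regularity, $u$ and $b$ are then bounded in $C^1(\overline{W_t})$ uniformly in $t$. Interpolation gives \eqref{decay}.

In a straight channel $A=C_1=0$, so \eqref{apriori} and \eqref{ell} give $\chi=\xi=0$. This proves the corollary.
\end{proof}

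\subsection{Proof of Theorem \ref{thm2}}

We need the following inequality, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{lines}
Let $(u,b)$ be a smooth solution in $\Omega$ with $|\psi|\le1$. Let $t>0$ and $0\le\vartheta\in C_c^1(\Omega(t))$. Suppose that $0\le f\in W^{1,3/2}(\Omega(t))$ has zero trace on the two sections $|x|=t$. Then
\begin{equation}\label{fl}
\int\vartheta f|b|^2\le\Big(\int\big(\vartheta|j|+|\nabla\vartheta||b|\big)\Big)\int_{\Omega(t)}|b\cdot\nabla f| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1: The uniform bound.} Here $\varrho=d^{-2}$ and $A=C_0m^2(\nu+\kappa)$. By \eqref{cond2},
\[
400\,m^2(\nu+\kappa)\le\frac{\nu\kappa}{\nu+\kappa}\le\min(\nu,\kappa).
\]
So Proposition \ref{inf} bounds $\|\chi\|_{H^2}+\|\xi\|_{H^2}$ independently of $\nu,\kappa,m$. Since $b-b_0=\rot\xi$ and $u-u_0=\rot\big(\chi+G(\psi)-G(\psi_0)\big)$, part (i) follows.

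\textbf{Step 2: The limit equations.} Let $\nu_n,\kappa_n\to0$. Along a subsequence, $(\chi_n,\xi_n)\rightharpoonup(\chi,\xi)$ in $H^2(\Omega)$. Then $u_n,b_n$ converge strongly in $L^p(\Omega(t))$, and $\omega_n,j_n$ converge weakly in $L^2(\Omega(t))$. Symbols without an index now refer to the limit. We have $|\psi|\le1$, and \eqref{sys} gives
\[
b\cdot\nabla\chi=0,\qquad \dv(jb-\omega u)=0 .
\]
These are the ideal MHD equations. Since $\varrho$ is constant, $\dv V=0$ as well. Thus $V=\rot\Theta$ for some $\Theta\in W^{1,3/2}_{loc}(\overline\Omega)$. Up to its sign, $b\cdot\nabla\Theta$ equals $\omega\,b\cdot\nabla\phi=\omega\,b\cdot\nabla\chi$, and so $b\cdot\nabla\Theta=0$.

Let $f$ be as in Lemma \ref{lines}, and suppose that $b\cdot\nabla f=0$. Apply \eqref{fl} to $b_n$ and let $n\to\infty$. The first factor on the right stays bounded, and the second tends to zero. Hence
\begin{equation}\label{vanish}
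f=0\quad\text{a.e. on }\Omega(t)\cap\{b\ne0\}.
\end{equation}

Let $\delta>0$. As $\chi\in H^2(\Omega)$ tends to zero at infinity, \eqref{vanish} applies to $f=(|\chi|-\delta)_+$ for all large $t$. So $\chi=0$ a.e. on $\{b\neq0\}$. The gradient of a Sobolev function vanishes a.e. on each of its level sets, and therefore
\begin{equation}\label{w0}
w=0,\qquad\sigma=0\qquad\text{a.e. on }\{b\ne0\}.
\end{equation}

Next, \eqref{window} shows that $\|\nabla\Theta\|_{L^1(W_t)}\to0$. So there are arbitrarily large $t$ such that, on the two sections $|x|=t$, the function $\Theta$ is within $\delta$ of constants $c_1$ and $c_2$ respectively. Apply \eqref{vanish} to
\[
f=\big(\operatorname{dist}(\Theta,\{c_1,c_2\})-\delta\big)_+ .
\]
On any bounded part of $\{b\neq0\}$, the essential range of $\Theta$ is thus covered by two intervals of length $2\delta$. Since $\delta$ is arbitrary, this range has at most two points. Hence $V=0$ a.e. on $\{b\ne0\}$. With \eqref{om}, \eqref{V} and \eqref{w0}, this means that
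\[
(1-G'^2)\,j=K(\psi)\,(|b|^2-\varrho)\qquad\text{a.e. on }\{b\neq0\}.
\]
On $\{b=0\}$ we have $j=0$ a.e. Since $\Lambda'^2=1-G'^2$ and $\Lambda'\Lambda''=K$, we conclude that
\begin{equation}\label{GS2}
\Delta\big(\Lambda(\psi)\big)=-\Lambda'(\psi)j+\Lambda''(\psi)|b|^2=\varrho\,\Lambda''(\psi)\,\mathbf 1_{\{b\neq0\}} .
\end{equation}

\textbf{Step 3: Identification of the limit.} Let $H$ be the bounded harmonic function in $\Omega$ which equals $\pm1$ on $\Gamma^\pm$. It is the imaginary part of a conformal map onto a strip, so $\nabla H\neq0$ in $\Omega$. By Hopf's lemma $\nabla H\ne0$ on the walls, and $|\nabla H|\to1/d$ in the outlets. Thus $\inf_\Omega|\nabla H|>0$.

The function $v=\Lambda(\psi)-\Lambda(1)H$ is bounded and vanishes on $\partial\Omega$. By \eqref{GS2}, $|\Delta v|\le Cm^2$. We compare $v$ with the bounded solution of $-\Delta\tau=1$, $\tau|_{\partial\Omega}=0$, by the Phragm\'en--Lindel\"of principle, and then use local $W^{2,p}$ estimates. This gives $\|v\|_{C^1(\overline\Omega)}\le Cm^2$, with $C=C(\Omega)$.

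For $|m|\le m_0(\Omega)$ it follows that $\inf_\Omega|b|>0$. Then \eqref{GS2} reduces to \eqref{GS}, and \eqref{w0} gives $u=G'(\psi)b$ in all of $\Omega$. We take $m_0\le1/40$. Sequences $\nu_n=\kappa_n\to0$ are then admissible, so by Theorem \ref{thm1} a solution of \eqref{GS} exists.

If $\psi_1$ and $\psi_2$ both solve \eqref{GS}, then $g=\Lambda(\psi_1)-\Lambda(\psi_2)\in H^1_0(\Omega)$ satisfies $|\Delta g|\le Cm^2|g|$. By the Poincar\'e inequality, $g=0$ if $m_0$ is small enough. The limit is therefore independent of the subsequence, and (ii) follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{pos}}\label{appA}

In this appendix $C$ depends only on $\Omega,\psi_0,\varrho$. The Poincar\'e inequality holds in $H^1_0(\Omega)$, and hence in $H^1_0(\Omega^T)$ with the same constant. Since $\|\nabla^2\chi\|=\|\sigma\|$, this gives the first inequality in \eqref{ell}. Put $N=\|\nabla^2\xi\|$. From $\|\nabla\xi\|^2\le\|\xi\|\|\Delta\xi\|$ we also get $\|\xi\|_{H^2}\le CN$.

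\textbf{Step 1: Use of the bound on $\psi$.} We have $|\xi|\le2$, and $\xi=0$ on $\partial D$. Integration by parts gives
\[
\int|\nabla\xi|^4=-\int\xi\,\big(|\nabla\xi|^2\Delta\xi+2\nabla\xi\cdot(\nabla^2\xi)\nabla\xi\big).
\]
Since $|\Delta\xi|\le\sqrt2|\nabla^2\xi|$, it follows that
\begin{equation}\label{GN}
\|\nabla\xi\|_{L^4}^2\le2(2+\sqrt2)N,\qquad\text{and so}\qquad \|\nabla\xi\|_{L^2(\Omega(1))}\le CN^{1/2}.
\end{equation}

\textbf{Step 2: Second derivatives.} We use the identity
\[
N^2=\|\Delta\xi\|^2-\int_{\partial D}k\,|\partial_n\xi|^2,
\]
where $k$ is the curvature, counted as nonnegative on convex parts of the boundary; see \cite[Section 3.1]{Gr}. Here $k\ge0$ outside $\overline J$. Also $\Delta\xi=-j-\Delta\psi_0$, and $\Delta\psi_0$ is supported in $\overline J$. The trace inequality in $\Omega(1)$ and \eqref{GN} give
\[
N^2\le(\|j\|+C)^2+CN^{1/2}(N+N^{1/2}).
\]
Hence $N\le1.01\|j\|+C$, which completes the proof of \eqref{ell}.

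\textbf{Step 3: The remainders.} We have
\[
R_2=|\nabla\xi|^2+2\nabla\psi_0\cdot\nabla\xi+(|\nabla\psi_0|^2-\varrho),\qquad |R_1|\le|R_2|+|\varrho\xi| .
\]
In $\Omega_i$ the bracket vanishes, and $2\nabla\psi_0\cdot\nabla\xi=2d_i^{-1}\partial_y\xi$. Each cross section of $D\cap\Omega_i$ is an interval of length at most $2d_i$, and $\xi$ vanishes at both of its ends. So on each cross section
\[
\|\xi\|\le\frac{2d_i}\pi\|\partial_y\xi\|,\qquad \|\partial_y\xi\|\le\frac{2d_i}\pi\|\partial_y^2\xi\| .
\]
We use these inequalities in the outlets, and \eqref{GN} in $J$ and for the term $|\nabla\xi|^2$. Since $2(2+\sqrt2)+4/\pi+4/\pi^2<8.6$, we get
\begin{equation}\label{R}
\|R_l\|\le8.6N+C(1+N^{1/2})\le9\|j\|+C,\qquad l=1,2.
\end{equation}

\textbf{Step 4: Conclusion.} Insert \eqref{R} into \eqref{Q}, and use $|\psi|\le1$ and $|G'|\le|m|$. We obtain
\begin{align*}
\int\cQ\ge{}&\nu\|\sigma\|^2+\kappa(1-19m^2)\|j\|^2-|m|\big(|\nu-\kappa|+18\nu\big)\|\sigma\|\|j\|\\
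&-C|m|\nu\|\sigma\|-Cm^2\kappa\|j\| .
\end{align*}
By \eqref{cond2}, $|m|(|\nu-\kappa|+18\nu)\le\sqrt{\nu\kappa}$ and $19m^2<0.02$. The mixed term is thus at most $\frac12(\nu\|\sigma\|^2+\kappa\|j\|^2)$, and Young's inequality gives
\[
\int\cQ\ge\frac13\big(\nu\|\sigma\|^2+\kappa\|j\|^2\big)-Cm^2(\nu+\kappa).
\]
Finally, by \eqref{ell} and \eqref{GN},
\begin{align*}
|S|&\le C|m|\nu\|\sigma\|+Cm^2\|\nabla\varrho\|_{L^\infty}\|\sigma\|\,(1+\|j\|^{1/2})\\
&\le\frac1{12}\big(\nu\|\sigma\|^2+\kappa\|j\|^2\big)+Cm^2\nu+A'.
\end{align*}
Here $A'$ depends also on $\nu$ and $\kappa$, and $A'=0$ if $\varrho$ is constant. This proves \eqref{coer}.

If $\Omega$ is straight, then $S=0$ and $N\le\|j\|$, and the inequalities on cross sections hold throughout $D$. Thus $\|R_l\|\le9\|j\|$, and no additive constant appears. \qed

\section{Proof of Lemma \ref{lines}}\label{appB}

By density we may assume that $f$ is Lipschitz. By Sard's theorem, almost every $s\in(-1,1)$ is a regular value of $\psi$. For such $s$, the set $\gamma_s=\{\psi=s\}\cap\Omega(t)$ is a union of smooth curves which are tangent to $b$ and stay away from the walls.

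None of these curves is closed. A closed curve would bound a subdomain of the simply connected domain $\Omega$. The maximum principle for $\kappa\Delta\psi=u\cdot\nabla\psi$ would give $\psi\equiv s$ there, which is impossible for a regular value.

Every component of $\gamma_s$ therefore has a limit point on one of the sections $|x|=t$, where $f=0$. Integrating along the components, we find for almost every $s$ that
\[
\sup_{\gamma_s}f\le\int_{\gamma_s}\frac{|b\cdot\nabla f|}{|b|}\,d\ell .
\]
On the other hand, $|\nabla\psi|=|b|$, and the divergence theorem on $\{\psi>s\}$ gives
\[
\int_{\gamma_s}\vartheta|b|\,d\ell=-\int_{\{\psi>s\}}\dv(\vartheta\nabla\psi)\le\int\big(\vartheta|j|+|\nabla\vartheta||b|\big)=:M .
\]
Two applications of the coarea formula now yield
\[
\int\vartheta f|b|^2=\int_{-1}^1\int_{\gamma_s}\vartheta f|b|\,d\ell\,ds\le M\int_{-1}^1\sup_{\gamma_s}f\,ds\le M\int_{\Omega(t)}|b\cdot\nabla f| . \qed
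\]

\section{Proof of Theorem \ref{thm3}}\label{appC}

Integrals are now taken with respect to the volume in $\mathbb R^3$. The sets $\Omega(t)$, $W_t$ and the axisymmetric truncations $\Omega^T$ are defined as before, with $|z|-1$ in place of $|x|$. For a function $f(r,z)$ put
\[
\rot f=\curl(r^{-1}fe_\theta)=r^{-1}(-f_ze_r+f_re_z),\qquad Lf=-r^{-1}(f_{rr}-r^{-1}f_r+f_{zz}),
\]
so that $\curl\rot f=(Lf)e_\theta$.

We normalize $B=2\pi$, and now set
\[
m=2Q/B,\qquad G(s)=m(s-s^2/2).
\]
Then \eqref{cond} reads $15(\nu+\kappa)|m|\le\sqrt{\nu\kappa}$. Fix an axisymmetric $\psi_0$ with $0\le\psi_0\le1$ such that $\psi_0/r^2$ is smooth, $\psi_0=1$ on $\partial\Omega$, and $\psi_0=r^2/d_i^2$ in $\Omega_i$. Fix a smooth function $\varrho(z)$ equal to $4/d_i^4$ in $\Omega_i$, and put $\omega_0=m\varrho r$.

We look for $b=\rot\psi$ and $u=\rot\phi$, where $\psi=\psi_0+\xi$, $\phi=G(\psi)+\chi$, and
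\begin{equation}\label{spaces}
r^{-1}\chi e_\theta\in H^2_0(D),\qquad r^{-1}\xi e_\theta\in H^2\cap H^1_0(D).
\end{equation}
Such $\chi$ and $\xi$ are continuous and vanish on the axis. For $D=\Omega$ the conditions \eqref{bc} on $u$ and $b\cdot n$, and \eqref{flux}, are built in, and $\chi=\xi=0$ gives the prescribed flows in the outlets. Put
\[
w=\rot\chi,\qquad \tilde b=\rot\xi,\qquad \sigma=L\chi,\qquad j=L\psi,\qquad \omega=L\phi .
\]
The equations to be solved are $\kappa\curl b=u\times b$ and the momentum equation, that is,
\begin{equation}\label{sys3}
r^{-1}b\cdot\nabla\chi=\kappa j,\qquad \int_D\big[\nu\omega L\zeta+r^{-1}(jb-\omega u)\cdot\nabla\zeta\big]=0,
\end{equation}
for all $\zeta$ in the class of $\chi$ with bounded support. By symmetry, these test functions suffice.

\textbf{Step 1: The identity.} With $R=r(|b|^2-\varrho)$ we have $\tilde\omega:=\omega-\omega_0=\sigma+G'j+mR$. Define
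\begin{align*}
\cQ&=\nu\tilde\omega\sigma+\kappa j^2-\kappa G'\tilde\omega j\\
&=\nu\sigma^2+(\nu-\kappa)G'\sigma j+\kappa(1-G'^2)j^2+mR\,(\nu\sigma-\kappa G'j),\\
V&=jb-\omega w-G'\tilde\omega b,\qquad S=m\int_J\chi\,\big(\nu\varrho''-G'b_z\varrho'\big).
\end{align*}
Take $\zeta=\eta\chi$ in \eqref{sys3}, with $\eta=\eta(z)$ as in Lemma \ref{identity}. We use $r^{-1}u\cdot\nabla\chi=\kappa G'j$ and the two formulas
\[
\int\omega_0L\zeta=-m\int\varrho''\zeta,\qquad -\kappa\int\eta G'\omega_0j=m\int\chi G'b\cdot\nabla(\eta\varrho).
\]
The result is
\begin{equation}\label{id3}
\int\eta\cQ=\eta_JS-\int\Big[\nu\tilde\omega\big(L(\eta\chi)-\eta\sigma\big)+r^{-1}\chi\,V\cdot\nabla\eta\Big].
\end{equation}

\textbf{Step 2: Positivity.} Let $(\chi,\xi)$ be any pair satisfying \eqref{spaces}, with bounded support and $0\le\psi\le1$. Then $|\xi|\le1$. Put $N=\|\nabla\tilde b\|$ and $I=\int r^2|\tilde b|^4$. We have $|\nabla\xi|=r|\tilde b|$ and $\Delta\xi=-rL\xi+2\xi_r/r$. Integration by parts, justified by density, gives
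\[
I=-\int\xi\,\nabla\xi\cdot\nabla|\tilde b|^2+\int r\xi|\tilde b|^2L\xi+\int\frac{\xi^2}r\,\partial_r|\tilde b|^2 .
\]
The first two terms are together at most $(2+\sqrt2)NI^{1/2}$. The third is at most $2N\|r^{-1}\xi\tilde b\|$. By Hardy's inequality $\int_0^\infty f^4r^{-5}dr\le\int_0^\infty f_r^4\,r^{-1}dr$,
\[
\|r^{-1}\xi\tilde b\|^2\le\Big(\int\xi^4r^{-6}\Big)^{1/2}I^{1/2}\le I .
\]
Hence
\begin{equation}\label{GN3}
I^{1/2}\le(4+\sqrt2)N .
\end{equation}

We use \eqref{GN3} away from the axis, and the embedding $H^1\subset L^6$ near it. This shows that, for every $\delta>0$,
\begin{equation}\label{low}
\|\tilde b\|_{L^2(\Omega(1))}\le\delta N+C_\delta .
\end{equation}
The field $\tilde b$ is solenoidal and tangent to $\partial D$, and $D$ is convex in the outlets. So by \cite[Section 3.1]{Gr},
\[
N^2\le\|L\xi\|^2+C\int_{\partial\Omega\cap\overline J}|\tilde b|^2 .
\]
With \eqref{low} and the trace inequality, we get $N\le1.01\|j\|+C$. The Poincar\'e inequality for the vector potentials in \eqref{spaces} then gives $\|w\|_{H^1}\le C\|\sigma\|$ and $\|\tilde b\|_{H^1}\le C\|j\|+C$.

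In $\Omega_i$ we have $R=r|\tilde b|^2+4rd_i^{-2}\tilde b_z$. The cross sections are discs of radius at most $d_i$, on which $\tilde b_z$ has mean zero. Their Poincar\'e constant is at most $2d_i/\pi$ by \cite{PW}. Therefore
\[
\|R\|\le\big(4+\sqrt2+8/\pi\big)N+C\|\tilde b\|_{L^2(J)}+C\le9\|j\|+C .
\]
Since $|G'|\le|m|\le1/30$ and $|m|(|\nu-\kappa|+9\nu)\le\sqrt{\nu\kappa}$, we obtain
\[
\int\cQ\ge\frac13\big(\nu\|\sigma\|^2+\kappa\|j\|^2\big)-C(\nu+\kappa).
\]
Moreover $|S|\le C(1+\nu)\|\sigma\|(1+\|\tilde b\|_{L^2(J)})$, and this is absorbed by \eqref{low} with $\delta$ small in terms of $\nu,\kappa$. Thus \eqref{coer} holds in the pipe. In a straight pipe $S=0$, $N\le\|j\|$, and all additive constants vanish.

\textbf{Step 3: Existence.} Let $D=\Omega^T$, and let $\chi$ be given. The first equation of \eqref{sys3} reads $\kappa L\psi=(w\times b)\cdot e_\theta$. The operator $L$ is an isomorphism from the space of $\xi$ in \eqref{spaces} onto the axisymmetric functions in $L^2$. The map $\tilde b\mapsto w\times\tilde b$ is compact from $H^1$ to $L^2$, with norm at most $C\|w\|_{L^3}$.

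Off the axis, the equation is
\[
\kappa(\Delta\psi-2\psi_r/r)=w\cdot\nabla\psi .
\]
For $\delta>0$, the functions $h=(\psi-1)_+$ and $h=(-\psi-\delta)_+$ vanish on $\partial D$ and near the axis. Testing with them gives $\int|\nabla h|^2=0$. So $0\le\psi\le1$, and the same argument shows that the homogeneous problem has only the zero solution. By the Fredholm alternative, $\psi[\chi]$ exists and is unique, and $b\in H^1$ depends continuously on $w\in L^3$.

The embedding $H^1\subset L^p$ is compact for $p<6$, and $\omega u$ is bounded in $L^{3/2}$ when $w$ is bounded in $H^1$. Hence the second equation of \eqref{sys3} is again a compact perturbation of $\nu\int L\chi\,L\zeta=0$. By \eqref{id3} and Step 2, the two homotopies in the proof of Proposition \ref{trunc} apply without change. They give solutions in $\Omega^T$ with $w$ and $\tilde b$ bounded in $H^1$ uniformly in $T$.

Letting $T\to\infty$, we obtain a solution of \eqref{sys3} in $\Omega$ with $0\le\psi\le1$ and $w,\tilde b\in H^1(\Omega)$. It is smooth by elliptic regularity, and $\kappa\curl b=u\times b=0$ on $\partial\Omega$.

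\textbf{Step 4: Decay.} Put $e_t^2=\int_{W_t}(|\nabla w|^2+|\nabla\tilde b|^2)$, which is a summable sequence. The Poincar\'e and Hardy inequalities on cross sections bound the $H^1(W_t)$ norms of $w$, $\tilde b$, $r^{-1}\chi e_\theta$ and $r^{-1}\xi e_\theta$ by $Ce_t$. Since $e_t$ is bounded, the Sobolev inequality then gives
\[
\|(R,\tilde\omega)\|_{L^2(W_t)}+\|V\|_{L^{3/2}(W_t)}\le Ce_t .
\]
Take $\eta=\eta_{t'}-\eta_t$ in one outlet. The last integral in \eqref{id3}, and the difference between $\int\eta\cQ$ and the integral of $\cQ$ for the pair $(\eta\chi,\eta\xi)$ over that outlet, are then $O(e_t^2+e_{t'}^2)$. We apply Step 2 to this pair in the straight pipe, and let $t'\to\infty$. This yields
\[
\sum_{k>t}e_k^2\le Ce_t^2 .
\]
So $e_t$ decays exponentially. Local regularity and interpolation give the pointwise estimate of Theorem \ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem{Am1} C. J. Amick, Steady solutions of the Navier--Stokes equations in unbounded channels and pipes, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977) 473--513.

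\bibitem{Am2} C. J. Amick, Properties of steady Navier--Stokes solutions for certain unbounded channels and pipes, Nonlinear Anal. 2 (1978) 689--720.

\bibitem{DLX} S. Ding, Z. Lin, F. Xie, Verification of Prandtl boundary layer ansatz for the steady electrically conducting fluids with a moving physical boundary, SIAM J. Math. Anal. 53 (2021) 4997--5059.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GGKRS} G. P. Galdi, F. Gazzola, M. V. Korobkov, X. Ren, G. Sperone, On the uniqueness and structural stability of Couette--Poiseuille flow in a channel for arbitrary values of the flux, preprint (2026), arXiv:2602.16460.

\bibitem{GLZ} C. Gao, Z. Lin, J. Zhao, Prandtl--Batchelor and flux-expulsion selection for steady MHD flows in a disk, preprint (2026), arXiv:2608.05994.

\bibitem{GM} D. G\'erard-Varet, Y. Maekawa, Sobolev stability of Prandtl expansions for the steady Navier--Stokes equations, Arch. Ration. Mech. Anal. 233 (2019) 1319--1382.

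\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{GI} Y. Guo, S. Iyer, Validity of steady Prandtl layer expansions, Comm. Pure Appl. Math. 76 (2023) 3150--3232.

\bibitem{GN} Y. Guo, T. Nguyen, Prandtl boundary layer expansions of steady Navier--Stokes flows over a moving plate, Ann. PDE 3 (2017), Art. 10.

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu, A. Weinstein, Nonlinear stability of fluid and plasma equilibria, Phys. Rep. 123 (1985) 1--116.

\bibitem{KPR} M. V. Korobkov, K. Pileckas, R. Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. 181 (2015) 769--807.

\bibitem{LS} O. A. Ladyzhenskaya, V. A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral, Zap. Nauchn. Sem. LOMI 96 (1980) 117--160.

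\bibitem{LXY} C.-J. Liu, F. Xie, T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory, Comm. Pure Appl. Math. 72 (2019) 63--121.

\bibitem{LYZ} C.-J. Liu, T. Yang, Z. Zhang, Validity of Prandtl expansions for steady MHD in the Sobolev framework, SIAM J. Math. Anal. 55 (2023) 2377--2410.

\bibitem{PW} L. E. Payne, H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, Arch. Ration. Mech. Anal. 5 (1960) 286--292.

\bibitem{St} J. T. Stuart, On the stability of viscous flow between parallel planes in the presence of a co-planar magnetic field, Proc. Roy. Soc. London Ser. A 221 (1954) 189--206.

\bibitem{TT} H. Tasso, G. N. Throumoulopoulos, Axisymmetric ideal magnetohydrodynamic equilibria with incompressible flows, Phys. Plasmas 5 (1998) 2378--2383.

\bibitem{WX} Y. Wang, C. Xie, Uniform structural stability of Hagen--Poiseuille flows in a pipe, Comm. Math. Phys. 393 (2022) 1347--1410.

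\end{thebibliography}
\end{document}
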